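\documentclass[fleqn,reqno,11pt,a4paper]{amsart}
\usepackage[margin=22mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\Tcal}{\mathcal{T}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\head}[1]{\medskip\noindent\textbf{\textsc{#1}}}

\begin{document}

\title[Global convergence to a circle and optimal decay rates]{Global convergence to a circle and optimal decay rates for a doubly degenerate thin-film equation in the Taylor--Couette setting}
\author{Claude}
\date{Autonomous unpublished manuscript}

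\begin{abstract}
We consider the fourth-order equation for a thin film of a shear-thinning power-law fluid, with flow-behaviour exponent $\alpha>1$, on the inner cylinder of a Taylor--Couette device. Lienstromberg and Vel\'azquez proved that small perturbations of a concentric film converge to a circle at rate $t^{-1/(\alpha-1)}$. We remove the smallness assumption. Every non-negative initial value in $H^1$ gives rise to a global solution with zero contact angle, and every such solution converges in $H^1$ to a single circle.

For each $\alpha>1$ we determine, up to constant factors, the best rate of convergence that is valid for all solutions of a given mass. It equals $t^{-1/(\alpha-1)}$ if and only if $\alpha>5$, and it changes its form at $\alpha=2$, $\alpha=5/2$ and $\alpha=5$. The proof combines an energy-dissipation inequality for films that may touch the cylinder with weighted regularity estimates for the flux.
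\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the behaviour for large times of non-negative solutions, of arbitrary size, to the problem
\begin{equation}\label{eq:PDE}
\begin{cases}
\partial_t h+\partial_\theta\bigl(h^{\alpha+2}|\partial_\theta h+\partial_\theta^3h|^{\alpha-1}(\partial_\theta h+\partial_\theta^3h)\bigr)=0, & t>0,\ \theta\in S^1,\\
h(0,\cdot)=h_0,
\end{cases}
\end{equation}
where $\alpha>1$. The unknown is the rescaled thickness of a layer of shear-thinning fluid which coats the inner one of two concentric cylinders and moves under the action of surface tension, see \cite{LPV} for the derivation. The non-negative functions $a+b\cos(\theta-\theta_0)$ are steady states. They represent circular interfaces, and we call them \emph{circles}. A circle with $|b|=a$ is tangent to the cylinder, and the mobility $h^{\alpha+2}$ vanishes at the point of tangency. Such circles play no role for small data. For general data they determine the rate of convergence.

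\head{Notation.}
We set $S^1=\mathbb R/2\pi\mathbb Z$. Primes on functions denote derivatives in space and dots denote derivatives in time. The mean of $v$ is $\bar v$, and integrals without a domain are taken over the spatial domain. Unless stated otherwise, the positive constants $c,C$ depend only on $\alpha$, and $a\asymp b$ means $ca\le b\le Ca$.

\subsection{Known results for interfaces close to a concentric circle}
The following is known if $\|h_0-\bar h_0\|_{H^1}\le\eps$ and $\eps$ is small.
\begin{itemize}
\item For $0<\alpha<1$ a circle is reached in finite time \cite{LPV}.
\item For $\alpha=1$ and sufficiently regular perturbations, the convergence to a circle is exponential \cite{PV}.
\item For $\alpha>1$, Lienstromberg and Vel\'azquez \cite[Theorem 2.4]{LV} construct a global positive weak solution which approaches a circle at rate $t^{-1/(\alpha-1)}$. They bound the displacement of the centre by $C\eps(1+\log\eps^{1-\alpha})$.
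\end{itemize}
The last result is our starting point. We are not aware of a convergence result for \eqref{eq:PDE} with $\alpha>1$ and large data.

\subsection{Arbitrary initial values -- main results of the paper}
We prove the following for all $\alpha>1$, cf.\ Theorems \ref{thm:main} and \ref{thm:positive}.
\begin{itemize}
\item For every non-negative $h_0\in H^1(S^1)$ there is a global solution with zero contact angle. Every such solution converges in $H^1(S^1)$ to a circle $h_\infty$.
\item For large $t$, the supremum of $\|h(t)-h_\infty\|_{H^1}$ over all solutions of mean one is comparable to
\begin{equation}\label{eq:R}
R(t)=\begin{cases}
t^{-\frac1{\alpha+1}}, & 1<\alpha<2,\\
t^{-\frac13}(\log t)^{-2}, & \alpha=2,\\
t^{-\frac{\alpha-1}{\alpha+1}}, & 2<\alpha<5/2,\\
R_0(t), & \alpha\ge 5/2,
\end{cases}
\qquad\text{where}\quad
R_0(t)=\begin{cases}
t^{-\frac3{2(\alpha+1)}}, & 1<\alpha<5,\\
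t^{-\frac14}(\log t)^{\frac12}, & \alpha=5,\\
t^{-\frac1{\alpha-1}}, & \alpha>5.
\end{cases}
\end{equation}
The supremum of the energy is comparable to $R_0(t)^2$.
\item In particular, the decay estimate of \cite{LV} extends to all data of a given mass, with uniform constants, if and only if $\alpha>5$.
\item A solution which starts $\eps$-close to any positive circle is unique, and its centre moves by $O(\eps)$. Every non-stationary solution with a positive limit converges exactly at rate $t^{-1/(\alpha-1)}$.
\end{itemize}
The new exponents have the following meaning. Near a tangent circle, a neck of width $\ell$ and height $\ell^2$ relaxes in a time of order $\ell^{-(\alpha+1)}$. It stores an energy of order $\ell^3$, and this gives $R_0$ for $\alpha<5$. If the neck is asymmetric, it also exerts a force of order $\ell^2$ which slides the whole film around the cylinder. For $\alpha<5/2$ this sliding is the dominant effect.

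\head{Related results.}
For the power-law equation on a flat substrate, Ansini and Giacomelli \cite{AG} construct non-negative solutions with zero contact angle and prove convergence to the mean. Rates near positive constants are obtained in \cite{JLN}, and rates for data below an explicit energy threshold in \cite{GJL}. In these works the limit is positive and is fixed by the mass. For a Newtonian film on a cylinder under gravity, slow convergence to a steady state with a dry region is proved in \cite{BCS}.

We use several known tools. The zero contact angle comes from the integral inequalities of Bernis \cite{Be}, in the range of exponents found in \cite{AG}, see also \cite{LN}. The approximation by a singular potential is taken from \cite{GJL}, and the argument for continuity in time from \cite{BF}. Differentiating the dissipation in time is classical for gradient flows \cite{Br}, and it has recently been used for power-law films with a non-zero contact angle in \cite{GLN}. Our uniqueness proof is a variant of the one for Ellis fluids in \cite{LM}. The use of a monotone Rayleigh quotient goes back to \cite{BH}.

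\subsection{Outline of the paper}
Section \ref{sec:main} contains the definitions and the main theorems. Section \ref{sec:reg} provides regularity estimates and uniqueness for positive solutions, and Section \ref{sec:ex} the construction of global solutions. The energy is estimated in Section \ref{sec:energy} and the motion of the centre in Section \ref{sec:modes}. In Section \ref{sec:long} we construct slowly converging solutions and complete the proofs.

\section{Non-negative solutions and their asymptotic behaviour -- The main results}\label{sec:main}

\noindent\textbf{\textsc{Definitions and basic facts.}}
Throughout we write
\[
p=\alpha+1,\qquad p'=p/\alpha,\qquad n=\alpha+2,\qquad \psi(s)=|s|^{\alpha-1}s,\qquad Lv=v'+v'''.
\]
The kernel of $L$ is $\Tcal=\operatorname{span}\{1,\cos,\sin\}$, and $\Pi$ denotes the orthogonal projection onto $\Tcal$. We use the functionals
\[
E[v]=\frac12\int\bigl(v'^2-(v-\bar v)^2\bigr),\qquad
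D[v]=\int_{\{v>0\}}v^n|Lv|^p,\qquad
N[z]=\Bigl(\int (z''^2-z'^2)\Bigr)^{1/2}.
\]
By Plancherel's theorem, $E^{1/2}$ and $N$ are Hilbert seminorms with $E[v]\asymp\|v-\Pi v\|_{H^1}^2$ and $N[z]\asymp\|z-\Pi z\|_{H^2}$. Given $h$, we put $f=Lh$ and $q=h^n\psi(f)$ on $\{h>0\}$, and $f=q=0$ elsewhere. We abbreviate $E(t)=E[h(t)]$ and $D(t)=D[h(t)]$. A continuous function $u$ is called \emph{regular} in an open subset of space-time if $u\in L_\infty(I;W^3_p(U))$ and $\partial_tu\in L_2(I;H^1(U))$ for every compact rectangle $I\times U$ in this set.

\begin{definition}\label{def:sol}
A solution to \eqref{eq:PDE} is a continuous function $h\ge0$ on $[0,\infty)\times S^1$, with $h(0)=h_0$ and $h\in L_\infty((0,\infty);H^1(S^1))$, such that
\begin{itemize}
\item[(a)] $h$ is regular in $\{t>0,\ h>0\}$;
\item[(b)] $h(t)\in C^1(S^1)$ for almost every $t$;
\item[(c)] $E(t)+\int_s^tD\le E(s)$ for $s=0$ and almost every $s>0$, and for all $t>s$;
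\item[(d)] $\partial_th+q'=0$ in the sense of distributions on $(0,\infty)\times S^1$.
\end{itemize}
\end{definition}

Condition (b) is the usual zero contact angle condition. It cannot be omitted, since the stationary drop $(\cos\theta)_+$ has all the other properties. We show after Proposition \ref{prop:unique} that, for positive $h$, the definition agrees with that of \cite{LV}.

H\"older's inequality and (d) give, for $U\subset S^1$,
\begin{equation}\label{eq:flux}
\int_U|q|\le\Bigl(\int_Uh^n\Bigr)^{1/p}D^{1/p'},\qquad \|\partial_t\Pi h\|_{H^1}\le C\|q\|_{L_1}.
\end{equation}
The mean is conserved, and $mh(m^{2\alpha+1}t,\theta)$ is a solution for each $m>0$. It therefore suffices to study solutions of mean one. For these, $h\ge0$ implies $\|\Pi h\|_{H^1}\le C$.

\begin{theorem}\label{thm:main}
Let $\alpha>1$ and let $R_0,R$ be given by \eqref{eq:R}.
\begin{itemize}
\item[(i)] Problem \eqref{eq:PDE} has a solution for every non-negative $h_0\in H^1(S^1)$.
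\item[(ii)] For every solution of mean one there is a circle $h_\infty$ such that
\[
E[h(t)]^{1/2}\le CR_0(t),\qquad \|h(t)-h_\infty\|_{H^1}\le CR(t),\qquad t\ge2.
\]
\item[(iii)] For every sufficiently large $t$ there is a solution with $E[h(t)]^{1/2}\ge cR_0(t)$, and there is a solution with $\|h(t)-h_\infty\|_{H^1}\ge cR(t)$. Both have mean one and are positive on $[0,t]\times S^1$.
\end{itemize}
The constants depend only on $\alpha$.
\end{theorem}

The second theorem describes when the rate of \cite{LV} holds. As in that paper, let
\[
\Lambda_\eps(t)=\eps\bigl(1+c\,\eps^{\alpha-1}t\bigr)^{-\frac1{\alpha-1}}.
\]

\begin{theorem}\label{thm:positive}
Let $\alpha>1$ and let $h$ be a solution of mean one.
\begin{itemize}
\item[(i)] Let $h_*\ge\mu>0$ be a circle of mean one and let $\|h_0-h_*\|_{H^1}\le\eps\le\eps_0(\alpha,\mu)$. Then $h$ is positive, it is the only solution with initial value $h_0$, and
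\begin{equation}\label{eq:local}
\|h(t)-h_\infty\|_{H^1}\le C\Lambda_\eps(t)\quad(t\ge0),\qquad \|h_\infty-h_*\|_{H^1}\le C\eps,
\end{equation}
with constants depending on $\alpha$ and $\mu$.
\item[(ii)] If $\alpha>5$, then \eqref{eq:local} holds for every circle $h_*$ and every $\eps\ge\|h_0-h_*\|_{H^1}$, with constants depending only on $\alpha$.
\item[(iii)] If $h_\infty>0$ and $h$ is not stationary, then $t^{2/(\alpha-1)}E(t)$ has a finite positive limit. Moreover, $\|h(t)-h_\infty\|_{H^1}\asymp t^{-1/(\alpha-1)}$ for large $t$, with constants depending on $h$.
\end{itemize}
\end{theorem}

\begin{remark}
For $h_*=1$, a bound like the first one in \eqref{eq:local} is stated in \cite{LV}, where the proof derives the rate for $h-\Pi h$. The bound for the full difference also removes the logarithm from the displacement of the centre.

The solutions in Theorem \ref{thm:main} (iii) depend on $t$. Thus $R$ is optimal as a bound that is uniform in the data. We do not decide whether a single non-stationary solution can converge to a tangent circle, and we do not claim uniqueness after the film has touched the cylinder.
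\end{remark}

The proof of Theorem \ref{thm:main} (ii) has two main steps. We first bound $E$ in terms of $D$ without assuming any lower bound on the film height. This controls $h-\Pi h$, and for $\alpha>5$ also $\Pi h$. For $\alpha\le5$ we then show that, outside the neck, the flux is close to that of a rigidly sliding circle. The sliding speed is estimated by a balance of forces.

\section{Regularity estimates and uniqueness for positive solutions}\label{sec:reg}

Since we shall rescale \eqref{eq:PDE}, we consider for $\kappa\ge0$ the equation
\begin{equation}\label{eq:kappa}
\partial_tu+q'=0,\qquad q=u^n\psi(f),\qquad f=u'''+\kappa u'.
\end{equation}
The flux of a positive regular solution belongs locally to $L_2(H^2)$.

\begin{lemma}\label{lem:chain}
Let $I$ be a compact time interval. Let $\zeta\ge0$ have compact support, with $\zeta\in L_\infty(I;W^2_\infty)$ and $\partial_t\zeta\in L_2(I;H^1)$. If $u$ is a positive regular solution to \eqref{eq:kappa} near the support of $\zeta$, then $J=\int\zeta qf$ is absolutely continuous, after modification on a null set, and
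\begin{equation}\label{eq:chain}
\dot J+p\int\bigl((\zeta q)''q''-\kappa(\zeta q)'q'\bigr)=\int\partial_t(\zeta u^n)|f|^p.
\end{equation}
\end{lemma}

\begin{proof}
By a partition of unity we may work in a rectangle. With $a=\zeta u^n$, the convexity of $|\cdot|^p$ gives
\[
J(t)-J(s)\le p\int(\zeta q)(t)\bigl(f(t)-f(s)\bigr)+\int\bigl(a(t)-a(s)\bigr)|f(s)|^p.
\]
We have $\partial_tf=-(q''+\kappa q)''\in L_2(H^{-2})$, $\zeta q\in L_2(H^2_0)$, $\partial_ta\in L_2(H^1)$ and $|f|^p\in L_\infty(L_1)$. We may therefore take $s=t\pm\tau$, divide by $\tau$ and let $\tau\searrow0$ in the sense of distributions. The two signs give the two inequalities in \eqref{eq:chain}.
\end{proof}

If a solution $h$ is positive on all of $S^1$, we can take $\zeta=1$ and obtain
\begin{equation}\label{eq:Ddot}
\dot D+pN[q]^2\le n\|\partial_th/h\|_{L_\infty}D,\qquad N[q]^2=2E[\partial_th].
\end{equation}

\begin{proposition}[Interior regularity estimate]\label{prop:interior}
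Let $u$ be a regular solution to \eqref{eq:kappa} in the square $(-\delta,\delta)^2$, with $\kappa\le A$, $1/A\le u\le A$ and $\iint|f|^p\le A$. Then, with $U=(-\delta/2,\delta/2)$,
\[
\|u\|_{L_\infty(U;W^3_p(U))}+\|q\|_{L_2(U;H^2(U))}\le C(\alpha,A,\delta).
\]
\end{proposition}

\begin{proof}
Let $0\le\eta\le1$ be a smooth cut-off function in the square which equals one on $U^2$. Take $\zeta=\eta^{2k}$ with an integer $k\ge10p$, and put
\[
d=\int|f|^p,\qquad F=\int\eta^k|f|^p,\qquad Y^2=\int\zeta q''^2,\qquad S=\sup_x\eta^{k-2}(|q|+|q'|).
\]
Lemma \ref{lem:chain} gives $\dot J+pY^2\le C(SY+S^2+SF+d)$. On every interval $V$ of length at most one,
\[
\sup_V(|q|+|q'|)\le C|V|^{1/2}\|q''\|_{L_2(V)}+C|V|^{-2}\|q\|_{L_1(V)}.
\]
We choose $V$ centred at $x$ and of length $\eps\eta(t,x)^4$. For small $\eps$ we have $\eta\asymp\eta(t,x)$ on $V$. Since $(k-10)p'\ge k$, it follows that
\[
S\le C\eps^{1/2}Y+C_\eps\int\eta^{k-10}|q|\le C\eps^{1/2}Y+C_\eps(1+F).
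\]
Moreover, $F^2\le CJd$ by the Cauchy--Schwarz inequality. Fixing $\eps$ small, we arrive at $\dot J+Y^2\le C(1+d)(1+J)$. Gronwall's lemma completes the proof.
\end{proof}

\begin{proposition}[Uniqueness]\label{prop:unique}
Problem \eqref{eq:PDE} has at most one positive distributional solution in $C([0,T];H^1)\cap L_p((0,T);W^3_p)$.
\end{proposition}

\begin{proof}
Let $h,\tilde h$ be two such solutions and $g=h-\tilde h$. Put $\Sigma=|f|+|\tilde f|$, $d=1+\int\Sigma^p$ and $Y^2=\int\Sigma^{\alpha-1}(f-\tilde f)^2$. We write
\[
q-\tilde q=h^n\bigl(\psi(f)-\psi(\tilde f)\bigr)+(h^n-\tilde h^n)\psi(\tilde f)
\]
and use $|\psi(f)-\psi(\tilde f)|\asymp\Sigma^{\alpha-1}|f-\tilde f|$. Since $\partial_tg\in L_{p'}((W^1_p)')$, we may test with $g+g''$. With constants depending on the two solutions,
\[
\frac{d}{dt}E[g]=-\int(q-\tilde q)(f-\tilde f)\le-cY^2+Cd^{1/2}Y\|g\|_{L_\infty},\qquad
\|q-\tilde q\|_{L_1}\le Cd^{1/2}Y+Cd\|g\|_{L_\infty}.
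\]
Hence $X=E[g]+\|\Pi g\|_{L_2}^2\asymp\|g\|_{H^1}^2$ satisfies $\dot X\le CdX$. As $d$ is integrable, $X=0$.
\end{proof}

Suppose that a solution in the sense of Definition \ref{def:sol} is positive on a compact time interval. There it lies in $L_p(W^3_p)$, with time derivative in $L_{p'}((W^1_p)')$. It is thus continuous in $H^1$, it satisfies $\dot E=-D$, and it is a weak solution in the sense of \cite{LV}. In particular, restarting it at a time of positivity gives a solution again. Conversely, by Proposition \ref{prop:unique} a positive weak solution in the sense of \cite{LV} coincides with the solution constructed in the next section.

\section{The regularised problem -- Global existence of solutions}\label{sec:ex}

We add to the energy a singular convex potential which keeps the film above the height $\sigma\in(0,1)$. For $s>\sigma$ let
\[
G(s)=\Bigl(\frac{\sigma^2}{s-\sigma}-1\Bigr)_+^4.
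\]
This function is $C^3$, convex and non-increasing. It vanishes for $s\ge2\sigma$ and satisfies $G\le\sigma^2|G'|$. The regularised problem is
\begin{equation}\label{eq:Psigma}\tag{$P_\sigma$}
\partial_tu+\bigl(u^n\psi(w')\bigr)'=0,\qquad w=u+u''-G'(u),\qquad u(0)=h_0+3\sigma.
\end{equation}
We put $E_\sigma=E[u]+\int G(u)$ and $D_\sigma=\int u^n|w'|^p$. In this section the constants may depend on $h_0$.

\begin{proof}[\textbf{Proof of Theorem \ref{thm:main} (i)}]
(i) \emph{Solution of \eqref{eq:Psigma}.} Let $\Pi_m$ be the projection onto the trigonometric polynomials of degree at most $m$. For large $m$ we solve the system of ordinary differential equations
\[
\partial_tu=-\Pi_mq',\qquad q=u^n\psi(w'),\qquad w=u+u''-\Pi_mG'(u),\qquad u(0)=\Pi_mh_0+3\sigma.
\]
The mean is conserved, $\dot E_\sigma=-D_\sigma$ and $E_\sigma(0)\le E[h_0]$. As long as $u>\sigma$, this bounds $u$ in $H^1\subset C^{1/2}$. The bound for $\int G(u)$ then gives $u\ge\sigma+c_\sigma$, so the solution is global. Furthermore,
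\[
\dot D_\sigma=-2pE[\partial_tu]-p\int G''(u)(\partial_tu)^2+n\int u^{n-1}\partial_tu\,|w'|^p.
\]
Since $\|\partial_tu\|_{H^1}^2\le CE[\partial_tu]+C\|q\|_{L_1}^2$, we obtain $\dot D_\sigma+c\|\partial_tu\|_{H^1}^2\le C_\sigma(1+D_\sigma)^2$. We multiply by $t$ and apply Gronwall's lemma, using $\int_0^\infty D_\sigma\le E[h_0]$. This bounds $D_\sigma$ in $L_\infty$ and $\partial_tu$ in $L_2(H^1)$ on compact subintervals of $(0,\infty)$, uniformly in $m$.

As $\partial_tu_m$ is bounded in $L_{p'}((0,\infty);H^{-2})$, a subsequence of $(u_m)$ converges locally uniformly on $[0,\infty)\times S^1$ to some $u=u^\sigma$, by \cite[Corollary 4]{Si}. We may assume that $q_m\rightharpoonup\chi$ in $L_{p'}$. Locally uniformly in $t>0$, the functions $u_m(t)$ are bounded in $H^3$, so $u_m\to u$ in $H^2$ and $w_m\to w$ in $L_2$. On compact subintervals of $(0,\infty)$ we thus have
\[
\iint q_mw_m'=\iint w_m\partial_tu_m\longrightarrow\iint w\,\partial_tu=\iint\chi w'.
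\]
Minty's monotonicity argument yields $\chi=u^n\psi(w')$. Hence $u^\sigma$ is a regular solution to \eqref{eq:Psigma}, and $E_\sigma(t)+\int_s^tD_\sigma\le E_\sigma(s)$ for all $0\le s<t$.

(ii) \emph{Uniform bounds.} We claim that, at almost every time,
\begin{equation}\label{eq:Bernis}
\int G(u)\le C\sigma^{1/2}(1+D_\sigma),\qquad |u'|^{3p-1}\le C(1+D_\sigma)\,u^{p-2}.
\end{equation}
At a maximum point of $u$ we have $w\le u\le C$. Therefore $\int|G'(u)|=\int(w-u)\le C(1+\sigma^{-n/p}D_\sigma^{1/p})$. Since $n/p<3/2$, the first bound follows.

For the second bound we adapt the argument of \cite{Be,AG}. Let
\[
X=\int u^{1-p}|u'|^{3p},\qquad Y=\int u^{3-p}|u'|^{3p-4}u''^2,\qquad k=\frac{p-2}{3p-1}.
\]
Integration by parts gives $\int u^{2-p}|u'|^{3p-2}u''=kX$, and so $k^2X\le Y$. With $\Phi=u^{3-p}|u'|^{3p-4}u'$ it follows that
\[
-\int\Phi u'''=(3p-3)Y+(3-p)kX\ge\min\Bigl\{3p-3,\frac{p+3}{p-2}\Bigr\}Y.
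\]
On the other hand, $u'''=w'-u'+G''(u)u'$ and $G''(u)\Phi u'\ge0$. By H\"older's inequality,
\[
-\int\Phi u'''\le\int|\Phi w'|+\int\Phi u'\le X^{1/p'}D_\sigma^{1/p}+X^{1-\frac2{3p}}\Bigl(\int u^{2p+1}\Bigr)^{\frac2{3p}}.
\]
Thus $X+Y\le C(1+D_\sigma)$. The function $u^{2-p}|u'|^{3p-1}$ has a zero, and its derivative has $L_1$-norm at most $C(X+Y)$. This proves \eqref{eq:Bernis}.

(iii) \emph{The limit $\sigma\to0$.} As in (i), a subsequence of $(u^\sigma)$ converges locally uniformly to some $h\ge0$ in $L_\infty(H^1)$, and the fluxes $q^\sigma$ converge weakly in $L_{p'}$ to some $\chi$. H\"older's inequality, as in \eqref{eq:flux}, shows that $\chi=0$ on $\{h=0\}$. On compact subsets of $\{t>0,\ h>0\}$ the functions $u^\sigma$ solve the original equation when $\sigma$ is small, and Proposition \ref{prop:interior} applies. This gives (a). It also shows that, locally in this set, $q^\sigma\rightharpoonup\chi$ in $L_2(H^2)$ and $Lu^\sigma\to f$ in $L_2(H^{-2})$. Hence $\iint\zeta q^\sigma Lu^\sigma\to\iint\zeta\chi f$ for every cut-off function $\zeta$, and Minty's argument gives $\chi=q$. This is (d).

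By Fatou's lemma, for almost every $s$ there is a further subsequence along which $D_\sigma(s)$ is bounded. Along it, $u^\sigma(s)$ is bounded in $W^3_p$ locally in $\{h(s)>0\}$. By \eqref{eq:Bernis}, its derivative is uniformly small where $h(s)$ is small. Therefore $u^\sigma(s)\to h(s)$ in $C^1(S^1)$, which is (b), and $E_\sigma(s)\to E(s)$. Since also $E_\sigma(0)=E[h_0]$, lower semicontinuity gives (c).
\end{proof}

\section{The energy functional -- Decay without a lower bound on the film height}\label{sec:energy}

The aim of this section is the following inequality of \L ojasiewicz type.

\begin{theorem}\label{thm:loj}
Let $v\in C^1(S^1)$ be non-negative, of mean one and locally in $W^3_p$ on $\{v>0\}$, and let $D=D[v]<\infty$. If $D\ge1/2$ or $\alpha>5$, then $E[v]\le CD^{2/p}$. If $D\le1/2$, then
\[
E[v]\le CD^{\frac3{p+3}}\quad\text{for }\alpha<5,\qquad E[v]\le CD^{\frac13}|\log D|^{\frac23}\quad\text{for }\alpha=5.
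\]
\end{theorem}

The proof is based on the quantity
\begin{equation}\label{eq:Q}
Q=v'^2-2vv''-v^2,\qquad Q'=-2v\,Lv.
\end{equation}
For an element of $\Tcal$ with a zero, $Q$ is the squared slope at that zero. The next lemma therefore bounds the apparent contact angle by the dissipation, in the spirit of Tanner's law.

\begin{lemma}\label{lem:angle}
Under the assumptions of Theorem \ref{thm:loj}, $Q_+^{(3p-1)/2}\le CD\,v^{p-2}$ on $\{v>0\}$.
\end{lemma}

\begin{proof}
Let $v_0=v(\theta_0)>0$ and $Q(\theta_0)=2m>0$. By reflection we may assume that $v'(\theta_0)\le0$. Let $(\theta_0,\theta_1)$ be the maximal interval on which $v>0$ and $Q>m$. On this interval $(\sqrt v)''=-(Q+v^2)/(4v^{3/2})<0$. Hence $v'<0$, and the interval is shorter than $2\pi$. Moreover,
\[
\Bigl(\frac{v'^2}{v}\Bigr)'=-\frac{v'(Q+v^2)}{v^2}\ge m\Bigl(\frac1v\Bigr)',\qquad\text{so that}\qquad v'^2\ge m\Bigl(1-\frac v{v_0}\Bigr).
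\]
Since $v'$ vanishes at the zeros of $v$, we conclude that $v(\theta_1)>0$ and $Q(\theta_1)=m$. Taking $v$ as the variable of integration and using $\alpha>1$, we find $\int_{\theta_0}^{\theta_1}v^{-1/\alpha}\le Cm^{-1/2}v_0^{1-1/\alpha}$. By \eqref{eq:Q} and H\"older's inequality,
\[
m^p\le 2^pD\Bigl(\int_{\theta_0}^{\theta_1}v^{-1/\alpha}\Bigr)^\alpha\le CDm^{-\alpha/2}v_0^{\alpha-1}.\qedhere
\]
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:loj}}]
(i) \emph{A Lipschitz bound.} Let $S=\max|v'|$. Since $\bar v=1$, we have $v^2\le1+4\pi S$. If $S\ge30$, then at a maximum point of $|v'|$ we have $v>0$, $v''=0$ and $Q\ge S^2/2$. Lemma \ref{lem:angle} gives $S^{5p/2}\le CD$. This proves the theorem when $D$ is bounded below by a positive constant. From now on let $D\le\ell^{p+3}$, where $\ell>0$ is small. Then $v$ and $v'$ are bounded.

(ii) \emph{Comparison with an element of $\Tcal$.} After a rotation, $v$ attains its maximum at $\pi$. We have $v\ge1/2$ on a neighbourhood of $\pi$ of fixed size, so $v$ is bounded in $W^3_p$ there. Thus $b=-v''(\pi)$ satisfies $0\le b\le C$. The function $\phi=v-v(\pi)+b(1+\cos\theta)$ vanishes at $\pi$ together with two derivatives, and $L\phi=Lv=:f$.

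Suppose that $v(\theta)\ge\delta\theta^2$ on $[x,\pi]$, where $x,\delta>0$. Then $\phi'(x)=\int_\pi^x\sin(x-y)f(y)\,dy$, and H\"older's inequality gives
\begin{equation}\label{eq:outer}
|\phi'(x)|\le\int_x^\pi y|f|\,dy\le C_\delta\,x\Bigl(\frac\ell x\Bigr)^{1+3/p},\qquad
|\phi''(x)|\le\int_x^\pi|f|\,dy\le C_\delta\Bigl(\frac\ell x\Bigr)^{1+3/p}.
\end{equation}

(iii) \emph{The outer region.} We claim that there are constants $\delta,K$ such that $v(\theta)\ge\delta\theta^2$ for $K\ell\le|\theta|\le\pi$. By symmetry it suffices to consider $\theta>0$. Let $\delta\le1/40$ and suppose that the claim fails. Let $x$ be the largest point of $[K\ell,\pi]$ with $v(x)=\delta x^2$. By \eqref{eq:outer}, we have $|\phi'|/\theta+|\phi''|\le\eps$ on $[x,\pi]$, where $\eps=2C_\delta/K$. For $\eps\le1/40$, the inequality
\[
1-\delta\pi^2\le v(\pi)-v(x)\le2b+\eps\pi^2
\]
shows that $b\ge1/4$. Together with the Lipschitz bound, it also shows that $\pi-x\ge c$. For small $\eps$ we therefore have $v'(x)\ge b\sin x-\eps x\ge c_1x$ and $|v''(x)|\le C$, with $c_1$ and $C$ independent of $\delta$ and $K$. We fix $\delta$ so small that these bounds imply $Q(x)\ge c_1^2x^2/2$. Lemma \ref{lem:angle} now yields $x^{3p-1}\le C\ell^{p+3}x^{2p-4}$, that is, $x\le C\ell$. This is a contradiction if $K$ is large.

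(iv) \emph{The inner region.} Let now $S$ be the maximum of $|v'|$ on $U=[-K\ell,K\ell]$. We show that $S\le C\ell$. By \eqref{eq:outer}, $|v'|\le C\ell$ and $|v''|\le C$ at the end points. We may thus assume that $S\ge\ell$ and that $S$ is attained at an interior point $x$, where $v>0$ and $v''=0$.

If $v(x)\le4K\ell S$, then $Q(x)\ge S^2/2$. Lemma \ref{lem:angle} gives $S^{3p-1}\le C\ell^{p+3}(\ell S)^{p-2}$, which is the claim. Otherwise $v\ge2K\ell S\ge\ell^2$ on $U$. Then $\int_U|f|\le CD^{1/p}\ell^{-1-3/p}\le C$, so $v''$ is bounded on $U$, and again $S\le C\ell$.

(v) \emph{Conclusion.} By (iv), \eqref{eq:outer} and the inequalities of Hardy and H\"older,
\[
E[v]=E[\phi]\le\int\phi'^2\le C\ell^3+C\int_{K\ell\le|y|\le\pi}y^4f^2\,dy\le C\ell^3+CD^{2/p}\Bigl(\int_\ell^\pi y^{-\frac4{\alpha-1}}\,dy\Bigr)^{\frac{\alpha-1}{p}}.
\]
It remains to take $\ell=D^{1/(p+3)}$, or to let $\ell\to0$ if $D=0$.
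\end{proof}

For a solution $h$, let $\Ecal(t)$ be the infimum of $E(s)$ over those $s\le t$ for which Definition \ref{def:sol} (c) holds. This function is non-increasing, and
\begin{equation}\label{eq:Ecal}
E(t)\le\Ecal(t)\ \text{ and }\ \int_t^\infty D\le\Ecal(t)\ \text{ for all }t,\qquad \Ecal=E\ \text{ and }\ \dot\Ecal\le-D\ \text{ a.e.}
\end{equation}
By monotonicity, an upper bound for $\dot\Ecal$ can be integrated in the usual way.

\begin{corollary}\label{cor:decay}
Every solution of mean one satisfies $\Ecal(t)\le CR_0(t)^2$ for $t\ge2$.
\end{corollary}

\begin{proof}
Theorem \ref{thm:loj} applies at almost every time. As long as $\Ecal$ exceeds a certain constant, it gives $\dot\Ecal\le-c\Ecal^{p/2}$. Since $p>2$, we obtain $\Ecal(1)\le C$. For $t\ge1$, the quantity $-\dot\Ecal$ is bounded below by $c\Ecal^{1+p/3}$ if $\alpha<5$, by $c\Ecal^3\log^{-2}(2+1/\Ecal)$ if $\alpha=5$, and by $c\Ecal^{p/2}$ if $\alpha>5$. Integration gives the result.
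\end{proof}

The next lemma is a version of the dyadic argument in \cite[Section 5]{LV}.

\begin{lemma}\label{lem:dyadic}
Let $E[h_0]\le\eps^2$ and $E\le AD^{2/p}$ almost everywhere in $(0,T_*)$. Then, with constants depending on $\alpha$ and $A$,
\[
\Ecal(t)\le\Lambda_\eps(t)^2,\qquad\int_t^{T_*}D^{1/p'}\le C\Lambda_\eps(t),\qquad0\le t<T_*.
\]
\end{lemma}

\begin{proof}
The first bound follows from $\dot\Ecal\le-c\Ecal^{p/2}$. Define $t_j$ by $\Lambda_\eps(t_j)=2^{-j}\Lambda_\eps(t)$, so that $t_{j+1}\le C\Lambda_\eps(t_j)^{1-\alpha}$. If $t_j<T_*$, the integral of $D^{1/p'}$ over $(t_j,t_{j+1})$ is at most $t_{j+1}^{1/p}\Ecal(t_j)^{1/p'}\le C\Lambda_\eps(t_j)$. We sum over $j\ge0$.
\end{proof}

\section{Optimal decay estimates for the motion of the centre}\label{sec:modes}

By \eqref{eq:flux}, the following result controls the Fourier modes $h_{\pm1}$, and hence the centre of the circle.

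\begin{theorem}\label{thm:flux}
Let $1<\alpha\le5$. For $T\ge T_0(\alpha)$, every solution of mean one satisfies $\int_T^{2T}\|q\|_{L_1}\,dt\le CR(T)$.
\end{theorem}

\subsection{Decomposition of the flux}
Let $z\in H^2(S^1)$, $\theta_0\in S^1$ and $0<\lambda\le2$. We use the coordinate $y=\theta-\theta_0\in[-\pi,\pi]$ and put $\rho=\lambda+|y|$. We write
\[
z=P+e,\qquad P=a_0+a_1\sin y+a_2(1-\cos y),\qquad a_0=z(\theta_0),\quad a_1=z'(\theta_0),\quad a_2=(\Pi z)''(\theta_0),
\]
and we define
\[
M=N[z]+\lambda^{-3/2}\bigl(|a_0|+\lambda|a_1|+\lambda^2|a_2|\bigr).
\]
The term $a_2(1-\cos y)$ is the flux of a tangent circle which slides with speed $a_2$.

\begin{lemma}\label{lem:decomp}
We have $|e|\le CN[z]|y|^{3/2}$. Moreover, with $\tilde z=z-a_2(1-\cos y)$ and any integrable weight $V\ge0$,
\begin{align}
&M\le CN[z]+C\lambda^{-5/2}\int_{|y|<\lambda}|z|,\label{eq:M}\\
&|\tilde z|\le CM\rho^{3/2},\qquad |z|+\rho|z'|\le CM\lambda^{-1/2}\rho^2,\qquad\int\bigl(\tilde z''^2+\rho^{-2}\tilde z'^2+\rho^{-4}\tilde z^2\bigr)\le CM^2,\label{eq:ztilde}\\
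&\Bigl|\int V\psi^{-1}(z)-\psi^{-1}(a_2)\int V(1-\cos y)^{1/\alpha}\Bigr|\le CM^{1/\alpha}\int V\rho^{\frac3{2\alpha}}.\label{eq:force}
\end{align}
\end{lemma}

\begin{proof}
With $g=z-\Pi z$ we have $e=g-g(\theta_0)-g'(\theta_0)\sin y$. Thus $e$ and $e'$ vanish at $\theta_0$, and $\|e''\|_{L_2}\le CN[z]$. This gives $|e|+|ye'|\le CN[z]|y|^{3/2}$ and, together with Hardy's inequality, \eqref{eq:ztilde}. The equivalence of norms in dimension three gives $|a_0|+\lambda|a_1|+\lambda^2|a_2|\asymp\lambda^{-1}\int_{|y|<\lambda}|P|$. This is uniform in $\lambda$, because the rescaled basis functions converge to $1,\xi,\xi^2/2$ as $\lambda\to0$. Hence \eqref{eq:M} holds. Finally, \eqref{eq:force} follows from $|\psi^{-1}(a)-\psi^{-1}(b)|\le2|a-b|^{1/\alpha}$.
\end{proof}

\subsection{Rescaling and estimates near the neck}
For the rest of this section, $1<\alpha\le5$, $h$ is a solution of mean one, $T$ is large, and
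\[
\ell=R_0(T)^{2/3},\qquad\nu=\ell^{p+3/2}.
\]
Thus $T\ell^p=1$ for $\alpha<5$ and $T\ell^p=\log^2T$ for $\alpha=5$. By Corollary \ref{cor:decay}, $\Ecal(T/4)\le C\ell^3$.

For each $t\ge T/4$ we choose $\theta_0$ such that $\Pi h=1-a\cos y$ with $0\le a\le2$. We put $\mu=h(t,\theta_0)$ and $\lambda=(\mu+\ell^2)^{1/2}$. Since $\|h-\Pi h\|_{H^1}\le C\ell^{3/2}$, we have
\[
h=\mu+a(1-\cos y)+O(\ell^{3/2}|y|^{1/2}),\qquad\mu+a=1+O(\ell^{3/2}).
\]
The second relation gives $\lambda\le 2$ and $\mu+a(1-\cos y)\asymp\mu+y^2$. By Young's inequality and $h\ge0$, the first one then yields
\begin{equation}\label{eq:shape}
h+\ell^2\asymp\rho^2.
\end{equation}
We can therefore fix $K\ge2$ with the following two properties. First, $h>2\ell^2$ for $|y|\ge K\ell$. Second, if $\min h(t)\le2\ell^2$, then $\lambda\le K\ell$ and $h\le K\ell^2$ for $|y|\le\lambda$. Let $\Acal=\Acal(t)=\{\ell^2\le h(t)\le K\ell^2\}$. This set has length at most $C\ell$.

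\begin{lemma}\label{lem:neck}
There is a function $B\ge\nu$ with $\int_{T/2}^{2T}B^2\,dt\le CT\nu^2$ such that, for almost every $t\in[T/2,2T]$,
\begin{align}
&h'^2\le Ch\quad\text{and}\quad|h''|\le C\qquad\text{on }\{h\ge\ell^2\},\label{eq:pointwise}\\
&\int_\Acal qf\le C\ell^{p+3},\qquad\|q''\|_{L_2(\Acal)}+\ell^{-1/2}\|q'\|_{L_\infty(\Acal)}+\ell^{-3/2}\|q\|_{L_\infty(\Acal)}\le B(t).\label{eq:B}
\end{align}
\end{lemma}

\begin{proof}
Let $t_1\in[T/2,2T]$, $r\ge\ell$ and $r^2\le h(t_1,\theta_1)\le Kr^2$. Since $r^{-p}\le T$, we may consider
\[
u(\tau,\xi)=r^{-2}h(t_1+r^{-p}\tau,\theta_1+r\xi),\qquad|\tau|\le1/4.
\]
This function solves \eqref{eq:kappa} with $\kappa=r^2\le C$. Its flux is $r^{-p-3}q$, and its total dissipation is at most $r^{-3}\Ecal(T/4)\le C$. By \eqref{eq:shape}, we have $|y|\le Cr$ wherever $h\le2Kr^2$. Hence the set $\{u(\tau)\le2K\}$ has bounded length, and the integral of $u'^2$ over it is bounded.

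It follows that $\min\{u(\tau),2K\}$ oscillates by at most $1/8$ on an interval $|\xi|\le\delta_1$ of fixed size. We test the equation with a mollifier supported in this interval and use \eqref{eq:flux}. As long as $u(\tau,0)\le K+1$, this gives $|u(\tau,0)-u(0,0)|\le1/4+C|\tau|^{1/p}$. By continuity, $1/2\le u\le2K$ on a square $(-\delta,\delta)^2$ of fixed size. Proposition \ref{prop:interior} applies in this square, and \eqref{eq:pointwise} follows.

Now take $r=\ell$. In the rescaled variables, $[T/2,2T]$ consists of at most $CT\ell^p$ intervals of length at most one. In each of the corresponding strips choose a maximal subset of $\{1\le u\le K\}$ which is $\delta/4$-separated in the maximum norm. The open squares of radius $\delta/8$ around its points are disjoint and lie in $\{u\le2K\}$, so their number is bounded. The squares of radius $\delta/2$ cover the part of $\{1\le u\le K\}$ in the strip. We add the estimates of Proposition \ref{prop:interior} over these squares and scale back. This gives \eqref{eq:B} and the bound for $\int B^2$.
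\end{proof}

\subsection{The balance of forces}
Let $\chi$ be a smooth non-decreasing function with $\chi=0$ on $[0,1]$ and $\chi=1$ on $[2,\infty)$. We cut off the neck by the weight
\[
\omega=\chi(h/\ell^2)\,\Omega(h),\qquad\Omega(s)=\Bigl(\frac s{s+\ell_1^2}\Bigr)^\gamma,\qquad\omega_0=\Omega(\ell^2).
\]
The factor $\Omega$ serves only to avoid logarithmic losses at two exponents. If $\alpha\notin\{5/2,5\}$, we take $\gamma=0$, so that $\Omega=1$. Otherwise $\gamma\in(0,1/10)$ is a small number to be fixed below. Until then the constants do not depend on $\gamma$. We set
\[
\ell_1=\ell^{1/2},\quad\Gamma=\gamma^{-5/2}\ell^{-\gamma}\quad\text{if }\alpha=5/2,\qquad\quad
\ell_1=1,\quad\Gamma=R(T)/R_0(T)\quad\text{if }\alpha\ne5/2.
\]
Then $\omega_0\asymp(\ell/\ell_1)^{2\gamma}$. The function $\Omega\le1$ is non-decreasing, and $s^{-\gamma}\Omega(s)$ is non-increasing. On $\{h>2\ell^2\}$ we have $h\asymp\rho^2$ and $\omega\asymp\Omega(\rho^2)$.

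We apply Lemma \ref{lem:decomp} to $z=\omega q$, and we write $N=N[z]$ and $Z=N+\omega_0B$.

\begin{lemma}\label{lem:balance}
The following holds for almost every $t\in[T/2,2T]$.
\begin{itemize}
\item[(i)] $M\le CZ$ if $\alpha<5$, and $M\le C\gamma^{-5/6}Z$ if $\alpha=5$.
\item[(ii)] $|a_2|\le C\Gamma(M+\omega_0B)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) If $\min h\le2\ell^2$, then $\int_{|y|<\lambda}|z|\le C\omega_0\int_\Acal|q|\le C\omega_0\ell^{5/2}B$, and \eqref{eq:M} gives the claim.

Otherwise $f=W\psi^{-1}(z)$ on all of $S^1$, where $W=(\omega h^n)^{-1/\alpha}$. Since $LP=0$, we have $\int Pf=0$, and therefore $\int|P|^{p'}W\le2\int|P||e|^{1/\alpha}W$. By H\"older's inequality, $\int|P|^{p'}W\le C\int|e|^{p'}W$. We restrict the left-hand side to $|y|<\lambda$ and obtain
\[
(M-N)^{p'}\lambda^{\frac{\alpha-5}{2\alpha}}\Omega(\lambda^2)^{-1/\alpha}\le CN^{p'}\int\rho^{\frac{\alpha-5}{2\alpha}-1}\Omega(\rho^2)^{-1/\alpha}.
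\]
For $\alpha<5$ this gives $M\le CN$. For $\alpha=5$ we have $\Omega(\rho^2)\asymp\rho^{2\gamma}$ and $p'=6/5$, and the integration produces the additional factor $1/\gamma$.

(ii) Let $O$ be the component of $\{h>2\ell^2\}$ which contains the arc $|y|\ge K\ell$, and put
\[
I_1=\int\rho^{-2/\alpha},\qquad I_2=\int\rho^{-\frac5{2\alpha}}\Omega(\rho^2)^{-1/\alpha}.
\]
By \eqref{eq:Q}, $hf=-Q'/2$. If $O=S^1$, then $\int_Ohf=0$. If not, then $\lambda\le K\ell$, and \eqref{eq:pointwise} gives $|Q|\le C\ell^2$ at the end points of $O$. Since $\ell^2=\nu^{1/\alpha}\ell^{1-5/(2\alpha)}$, in both cases
\[
\Bigl|\int_Ohf\Bigr|\le C(\omega_0\nu)^{1/\alpha}I_2.
\]
On $O$ we have $hf=V\psi^{-1}(z)$ with $V=(\omega h^2)^{-1/\alpha}$, and $\int_OV(1-\cos y)^{1/\alpha}\ge cI_1$. Hence \eqref{eq:force} yields
\[
|a_2|\le C(I_2/I_1)^\alpha(M+\omega_0\nu).
\]
It remains to check that $(I_2/I_1)^\alpha\le C\Gamma$. In the cases $\alpha<2$, $\alpha=2$, $2<\alpha<5/2$ and $\alpha>5/2$, this quantity is comparable to $\lambda^{-1/2}$, $\lambda^{-1/2}\log^{-2}(4/\lambda)$, $\lambda^{\alpha-5/2}$ and $1$, respectively. As $\lambda\ge\ell$, the bound follows. For $\alpha=5/2$ we have $I_1\ge c$ and
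\[
I_2\le C\int_\ell^6s^{-1}(1+\ell s^{-2})^{\gamma/\alpha}\,ds\le C\gamma^{-1}\ell^{-\gamma/\alpha}.\qedhere
\]
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:flux}}]
(i) \emph{A differential inequality.} Let $J=\int\omega^2qf\le D$. Lemma \ref{lem:chain} with $\zeta=\omega^2$ reads
\begin{equation}\label{eq:J}
\dot J+pN^2=p\int\bigl(z''^2-z'^2-(\omega^2q)''q''+(\omega^2q)'q'\bigr)+\int\partial_t(\omega^2h^n)|f|^p.
\end{equation}
Both integrands vanish on $\{h<\ell^2\}$. On $\{\ell^2\le h\le2\ell^2\}$ we have $|\partial_\theta^j\omega|\le C\omega_0\ell^{-j}$ for $j\le2$, by \eqref{eq:pointwise}. In view of \eqref{eq:B} and $\partial_th=-q'$, this set contributes at most $C\omega_0^2(B^2+B\nu)\le C\omega_0^2B^2$.

On $\{h>2\ell^2\}$ let $\Theta=\log\omega$. Then
\[
(\omega^2q)''q''=(z''+\Theta'^2z)^2-(2\Theta'z'+\Theta''z)^2,\qquad(\omega^2q)'q'=z'^2-\Theta'^2z^2,
\]
and \eqref{eq:pointwise} gives $\rho|\Theta'|+\rho^2|\Theta''|\le C\gamma\vartheta$ with $\vartheta=\min\{1,\ell_1^2/\rho^2\}$. By \eqref{eq:ztilde}, the contribution of this set to the first term on the right of \eqref{eq:J} is at most
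\[
C\gamma^2\int\vartheta^2\bigl(z''^2+\rho^{-2}z'^2+\rho^{-4}z^2\bigr)\le C\gamma^2(M^2+\ell_1a_2^2)\le C\gamma^{1/3}Z^2.
\]
The last step uses Lemma \ref{lem:balance} and the fact that $\ell_1\Gamma^2\le1$ for $\alpha\in\{5/2,5\}$ and large $T$. We now fix $\gamma$ so small that this contribution is at most $Z^2/4$.

On the same set, \eqref{eq:ztilde} gives $\omega|\partial_th|/h\le C(|z'|+|z|/\rho)\rho^{-2}\le C\ell^{-3/2}M$. Its contribution to the last term of \eqref{eq:J} is therefore at most
\[
C\ell^{-3/2}Z\int\omega qf\le C\ell^{-3/2}Z(DJ)^{1/2}\le Z^2/4+C\ell^{-3}DJ.
\]
Altogether, $\dot J+cZ^2\le C\ell^{-3}DJ+C\omega_0^2B^2$. We multiply by $\eta^4$, where $\eta=t/T-1/2$. Since $\ell^{-3}\int_{T/2}^\infty D\le C$, Gronwall's lemma yields
\begin{equation}\label{eq:Z}
\int_{T/2}^{2T}\eta^4Z^2\,dt\le\frac CT\int_{T/2}^{2T}\eta^3J\,dt+C\omega_0^2T\nu^2.
\end{equation}

(ii) \emph{The bound $\Gamma\int_T^{2T}Z\,dt\le CR(T)$.} Let first $\alpha\ne5/2$. We have $J\le D$ and $\omega_0^2T\nu^2=(\omega_0T\ell^p)^2\ell^3/T\le C\ell^3/T$. For $\alpha=5$, the factor $\omega_0\asymp\ell^{2\gamma}$ absorbs the logarithm here. The right-hand side of \eqref{eq:Z} is thus at most $C\ell^3/T$, and $\int_T^{2T}Z\,dt\le C\ell^{3/2}=CR_0(T)$, as required.

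Let now $\alpha=5/2$, so that $p'=7/5$, $T=\ell^{-7/2}$, $\nu=\ell^5$ and $\Gamma\asymp1/\omega_0$. We use $qf=|q|^{p'}h^{-n/\alpha}$, \eqref{eq:ztilde} and $\omega\le C\min\{1,\omega_0(\rho/\ell)^{2\gamma}\}$. This gives
\[
J\le C\int\omega^{3/5}\bigl(M^{7/5}\rho^{-3/2}+|a_2|^{7/5}\rho^{-4/5}\bigr)\le C\bigl(\omega_0^{3/5}\ell^{-1/2}+\omega_0^{-7/5}\bigr)Z^{7/5}\le CT(\omega_0\nu)^{3/5}Z^{7/5}.
\]
By Young's inequality, \eqref{eq:Z} now implies $\int_T^{2T}Z^2\,dt\le C\omega_0^2T\nu^2$. Hence $\Gamma\int_T^{2T}Z\,dt\le CT\nu=CR(T)$.

(iii) \emph{Conclusion.} On $\{h>2\ell^2\}$ we have $\omega\ge c\rho^{2\gamma}$, and \eqref{eq:ztilde} gives $|q|\le C(M+|a_2|)\le C\Gamma Z$. The set $\{h\le2\ell^2\}$ has length at most $C\ell$. By \eqref{eq:flux} and step (ii),
\[
\int_T^{2T}\|q\|_{L_1}\,dt\le CR(T)+C\ell^{2+3/p}\int_T^{2T}D^{1/p'}\,dt\le CR(T)+C\ell^5T^{1/p}\le CR(T).\qedhere
\]
\end{proof}

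\section{Long-time asymptotics -- Convergence to a circle and optimality of the rates}\label{sec:long}

We first collect the upper bounds. We then construct solutions which attain them.

\subsection{Convergence to a circle}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:main} (ii) and Theorem \ref{thm:positive} (ii)}]
Corollary \ref{cor:decay} gives the bound for the energy, and hence for $h-\Pi h$. If $\alpha\le5$, we sum Theorem \ref{thm:flux} over dyadic intervals. By \eqref{eq:flux}, $\Pi h(t)$ converges to some $h_\infty\in\Tcal$ with an error of at most $CR(t)$ for $t\ge T_0$. For $2\le t\le T_0$ the error is bounded, since $\Pi h$ is. As $R_0\le CR$ and $h\ge0$, the assertion follows.

If $\alpha>5$, then Lemma \ref{lem:dyadic} applies with $T_*=\infty$ by Theorem \ref{thm:loj}. Note that $E[h_0]=E[h_0-h_*]\le\eps^2$. If $\Lambda_\eps(t)\le1$, then $h\le C$ on $[t,\infty)$, and \eqref{eq:flux} shows that $\Pi h$ has a limit with $\|\Pi h(t)-h_\infty\|_{H^1}\le C\Lambda_\eps(t)$. If $\Lambda_\eps(t)>1$, the same bound holds because $\Pi h$ is bounded. This proves the first estimate in \eqref{eq:local}, and the second one follows on setting $t=0$. Finally, $\Lambda_\eps(t)\le Ct^{-1/(\alpha-1)}$ for all $\eps$.
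\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:positive} (i) and (iii)}]
(i) Let $T_*$ be the first time at which $\|h-h_*\|_{L_\infty}=\mu/2$. Up to this time we have $E\le C\|f\|_{L_2}^2\le C_\mu D^{2/p}$. Lemma \ref{lem:dyadic} and \eqref{eq:flux} give $\|h(t)-h_*\|_{H^1}\le C_\mu\eps$ for $t<T_*$. Hence $T_*=\infty$ if $\eps$ is small, and the same two estimates yield \eqref{eq:local}. Uniqueness follows from Proposition \ref{prop:unique}.

(iii) Here the constants depend on $h$. Let $t_1\in(0,\infty]$ be the first time from which on $h$ is stationary. Since $h_\infty>0$, there is $t_0\in(0,t_1)$ such that $h\ge c$ for $t\ge t_0$. On $[t_0,t_1)$ we have $E>0$, $\dot E=-D$ and $D\ge cE^{p/2}$. By Lemma \ref{lem:dyadic}, $D^{1/p'}$ is integrable.

With $N=N[q]$ we have $\|\partial_th/h\|_{L_\infty}\le C(N+D^{1/p'})$. Thus \eqref{eq:Ddot} gives $\dot D+N^2\le C(D+D^{1/p'})D$. For large $T$ we apply Gronwall's lemma, starting from a time in $[T/2,T]$ at which $D\le2E(T/2)/T$. We find $\int_T^{2T}N\,dt\le CE(T/2)^{1/2}$. Consequently, $\|\partial_th/h\|_{L_\infty}$ is integrable on $(t_0,\infty)$.

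The Cauchy--Schwarz inequality gives $D^2=\dot E^2\le2EN^2$. Using \eqref{eq:Ddot} again, we obtain
\[
\frac d{dt}\log\frac D{E^{p/2}}\le-p\frac{N^2}D+\frac{pD}{2E}+n\|\partial_th/h\|_{L_\infty}\le n\|\partial_th/h\|_{L_\infty}.
\]
Therefore $\frac d{dt}E^{1-p/2}=(p/2-1)DE^{-p/2}$ has a finite positive limit as $t\to t_1$. Since $E\to0$, this forces $t_1=\infty$ and gives the asymptotics of $E$. The lower bound for $\|h-h_\infty\|_{H^1}$ follows. The upper bound is part (i), applied at a late time.
\end{proof}

\subsection{Slow solutions near a tangent circle}
In this subsection $\ell>0$ is a small parameter, $\theta\in[-\pi,\pi]$, $\rho=\ell+|\theta|$ and $\nu=\ell^{p+3/2}$. We apply Lemma \ref{lem:decomp} with $z=q$, $\theta_0=0$ and $\lambda=\ell$. We write $N=N[q]$ and $X(t)=\int_0^t\|\partial_th/h\|_{L_\infty}$.

\begin{lemma}\label{lem:short}
Let $h_0\in W^3_p(S^1)$ satisfy $h_0\asymp\rho^2$ and $D[h_0]\le d$, where $d>0$. Let $T>0$ be such that
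\[
\eps=\ell^{-3/2}(Td)^{1/2}+\ell^{3/p-2}Td^{1/p'}
\]
is sufficiently small. Then $|\log(h/h_0)|\le X\le C\eps$ and $D\le2d$ on $[0,T]$. Moreover,
\begin{equation}\label{eq:short}
D(t)+\int_0^tN^2\le e^{nX(t)}D[h_0],\qquad\dot X\le C\ell^{-3/2}M,\qquad M\le C\bigl(N+\ell^{3/p-1/2}d^{1/p'}\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Let $f_0=Lh_0$. For small $t$ the solution is positive, and $0\le E[h(t)-h_0]=\int_0^t\int q(f_0-f)$. H\"older's inequality gives $\int_0^tD\le\int_0^t\int h^n|f_0|^p$. Hence there are times $t_k\searrow0$ with $\limsup D(t_k)\le D[h_0]$. Starting from $t_k$ and letting $k\to\infty$ at the end, we may argue as if $h$ were regular up to $t=0$.

As long as $X\le1$, we have $h\asymp\rho^2$. The first inequality in \eqref{eq:short} then follows from \eqref{eq:Ddot}, the second one from \eqref{eq:ztilde}, and the third one from \eqref{eq:M} and \eqref{eq:flux}. Together they give $X\le C\eps$. For small $\eps$, the condition $X\le1$ therefore holds on all of $[0,T]$.
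\end{proof}

If $d=C\ell^{p+3}$ and $T=\tau\ell^{-p}$ with small $\tau$, then $\eps\le C\tau^{1/2}$ and $M\le C(N+\nu)$.

\begin{proof}[\textbf{Proof of Theorem \ref{thm:main} (iii)}]
For $\alpha>5$, Theorem \ref{thm:positive} shows that any fixed non-stationary solution close to $1$ has the required properties. Let $\alpha\le5$.

(i) \emph{The energy.} Let $h_\ell=\ell^2+(1-\ell^2)(1-\cos\theta)$. Let $\varphi\in C_c^\infty((1,2))$ have integral zero and satisfy $0<\max|\varphi|\le1/2$. For $\alpha<5$ we take
\[
h_0=h_\ell+\ell^2\varphi(\theta/\ell),\qquad T=\tau\ell^{-p}.
\]
Then $E[h_0]\asymp\ell^3$ and $D[h_0]\le d=C\ell^{p+3}$. For $\alpha=5$ we take $\ell=2^{-m}$ with large $m$, and
\[
h_0=h_\ell+\ell^2\sum_{j=1}^m2^{-j/2}\varphi(2^j\theta),\qquad T=\tau\ell^{-8}.
\]
The summands have disjoint supports. We find $E[h_0]\asymp\ell^4m$, $D[h_0]\le d=C\ell^{12}m$ and $\eps\le C\ell^{1/2}m$.

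In both cases, for a fixed small $\tau$, Lemma \ref{lem:short} gives $E(t)\ge E[h_0]-2Td\ge E[h_0]/2\ge cR_0(T)^2$ for $t\le T$. Given a large $t$, we choose $\ell$ such that $t\le T\le Ct$. This proves the first assertion. Since $E\le\|h-h_\infty\|_{H^1}^2$, it also proves the second one for $\alpha\ge5/2$. From now on let $\alpha<5/2$.

(ii) \emph{A sliding initial value.} Let $\delta>0$ be small and put
\[
\beta=\delta\ell^2\Bigl(\int_\ell^\pi\theta^{-2/\alpha}\,d\theta\Bigr)^{-1}\le C\delta\ell^{1+2/\alpha}.
\]
With $\chi$ as in Section \ref{sec:modes} and a non-zero $\varphi\in C_c^\infty((-1/4,1/4))$, we define
\[
f_0=\beta\,\chi(|\theta|/\ell)^2(1-\cos\theta)^{-p'}+\ell^{-1}\sum_{j=-1}^1b_j\,\varphi(\theta/\ell-j/2)^2.
\]
The moments of the first term against $1$, $\ell^{-1}\sin\theta$ and $\ell^{-2}(1-\cos\theta)$ are $O(\delta)$. As $\ell\to0$, the moment matrix of the three bumps converges to that of three translates of $\varphi^2$ against $1,\xi,\xi^2/2$, which is invertible. We can thus choose $b_j=O(\delta)$ such that $\Pi f_0=0$.

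Let $\phi$ be the periodic solution to $L\phi=f_0$ with $\phi(0)=\phi'(\pi)=\phi''(\pi)=0$. We have $|f_0|\le C\delta\ell^{1+2/\alpha}\rho^{-2-2/\alpha}$. Integrating from $\pm\pi$ as in \eqref{eq:outer}, we get $|\partial_\theta^j\phi|\le C\delta\ell\rho^{1-j}$ for $j\le2$. We fix $\delta$ so small that
\[
h_0=\ell^2+1-\cos\theta+\phi\asymp\rho^2.
\]
Then $\bar h_0=1+O(\ell)$, $\beta^\alpha\le C\ell^{p+1}$ and $D[h_0]\le C(\ell^{p+3}+\beta^\alpha\ell^2)\le C\ell^{p+3}$.

The flux $q_0=h_0^n\psi(f_0)$ is of class $C^2$, since the four terms of $f_0$ have disjoint supports and $2\alpha>2$. For $|\theta|\ge2\ell$,
\[
q_0=\beta^\alpha(1-\cos\theta)\Bigl(1+\frac{\ell^2+\phi}{1-\cos\theta}\Bigr)^n.
\]
Hence $|(q_0-\beta^\alpha(1-\cos\theta))''|\le C\ell^{p+2}/\rho$ in this region. By scaling, the same bound holds for $|\theta|\le2\ell$. It follows that $N[q_0]\le C\nu$. We also record that
\begin{equation}\label{eq:beta}
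\beta^\alpha\ell^{-p}\asymp R(\ell^{-p}),\qquad\beta^\alpha/\nu\to\infty\quad\text{as }\ell\to0.
\end{equation}

(iii) \emph{A bound for $M$.} Let $h$ be a solution with initial value $h_0$, and let $T=\tau\ell^{-p}$ with $\tau$ small. Lemma \ref{lem:short} applies. Convexity and the Cauchy--Schwarz inequality give
\[
e^{nX}D\ge\int h_0^n|f|^p\ge D[h_0]+p\int q_0(f-f_0),\qquad
\Bigl|\int q_0(f-f_0)\Bigr|\le N[q_0]\bigl(2E[h-h_0]\bigr)^{1/2}\le C\nu\int_0^tN.
\]
We insert this into \eqref{eq:short} and obtain
\[
\int_0^tN^2\le CXD[h_0]+C\nu\int_0^tN\le C\nu\int_0^t(N+\nu).
\]
Therefore $\int_0^TN^2\le CT\nu^2$, and
\begin{equation}\label{eq:Mmean}
\int_0^TM\,dt\le CT\nu,\qquad\text{with $C$ independent of $\tau$.}
\end{equation}

(iv) \emph{The sliding persists.} For $K\ge2$ let $I_K=\int_{K\ell}^\pi\theta^{-2/\alpha}\,d\theta$ and
\[
F(t)=\int_{|\theta|>K\ell}hf=\tfrac12\bigl(Q(t,K\ell)-Q(t,-K\ell)\bigr).
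\]
For $\ell\le\ell_0(K)$ we have $F(0)\ge c\beta I_K$ and $\beta I_K\ge c\ell^2\min\{1,K^{1-2/\alpha}\}$. On $[-K,K]$, the functions $u(t,\xi)=\ell^{-2}h(t,\ell\xi)$ are bounded in $W^3_p$ by a constant $C_K$, and $|u(t)-u(0)|\le C_K\tau^{1/2}$. By interpolation, $u(t)-u(0)$ is small in $C^2$ when $\tau$ is small, uniformly in $\ell$. Since $Q=\ell^2(u'^2-2uu''-\ell^2u^2)$, we obtain $F(t)\ge F(0)/2$ on $[0,T]$, provided that $\tau\le\tau_0(K)$.

We use \eqref{eq:force} with $V=h^{-2/\alpha}\mathbf 1_{\{|\theta|>K\ell\}}$. Then $\int V\psi^{-1}(q)=F$ and $\int V(1-\cos\theta)^{1/\alpha}\asymp I_K$. The right-hand side of \eqref{eq:force} is at most $C(M/\nu)^{1/\alpha}\ell^2K^{1-5/(2\alpha)}$. Thus
\[
\psi^{-1}(a_2)\ge\beta\bigl(c-C\eps_K(M/\nu)^{1/\alpha}\bigr),\qquad\eps_K=\max\bigl\{K^{1-\frac5{2\alpha}},K^{-\frac1{2\alpha}}\bigr\}.
\]
Since $\psi(a-b)\ge(a/2)^\alpha-2b^\alpha$ for $a,b\ge0$, it follows that $a_2\ge\beta^\alpha(c-C\eps_K^\alpha M/\nu)$. The constants do not depend on $K$ or $\tau$, and $\eps_K\to0$ as $K\to\infty$. In view of \eqref{eq:Mmean}, we can fix first $K$ and then $\tau$ such that $\int_{T/2}^Ta_2\,dt\ge cT\beta^\alpha$ for all small $\ell$.

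Finally, \eqref{eq:ztilde} gives
\[
\frac d{dt}\int h\sin\theta=\int q\cos\theta=-\pi a_2+O(M).
\]
By \eqref{eq:beta} and \eqref{eq:Mmean}, we conclude that $\|h(T)-h(T/2)\|_{H^1}\ge cR(T)$ for small $\ell$. So $\|h-h_\infty\|_{H^1}\ge cR(T)$ at one of the times $T/2$ and $T$. Given a large $t$, we choose $\ell$ such that $T=4t$. We normalise the mean to one, which changes times and distances by factors $1+O(\ell)$. A shift in time then gives the required solution.
\end{proof}

\end{document}
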